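\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Resolvents in homogenization without Green functions]
{Resolvent Estimates in Homogenization of Elliptic Systems without Green Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of W.~Wang's uniform $L^p$ and $W^{1,p}$ estimates and convergence rates for the Dirichlet resolvents of $\cL_\va=-\dv(A(x/\va)\nabla)$, where $A$ is symmetric, elliptic and periodic. The uniform estimates follow from the classical $W^{1,p}$ estimate in one more variable, by Agmon's method. All the convergence rates then follow from one bound for the residual of the two-scale expansion, obtained from Hardy's inequality. The argument also removes the logarithmic factor from the $L^p\to W_0^{1,p}$ rate and lowers the regularity of the boundary needed for that rate from $C^{2,1}$ to $C^{1,1}$.
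\end{abstract}

\maketitle

\section{Introduction and main results}

The aim of this paper is to give a simple proof of the four main theorems of Wang \cite{Wang}. They concern the operators
\[
\cL_\va=-\dv(A(x/\va)\nabla)=-\pa_i\{a_{ij}(x/\va)\pa_j\},\qquad \va>0,
\]
with the Dirichlet condition in a bounded domain $\om\subset\R^d$, $d\geq2$. Each $a_{ij}(y)$ is a real measurable $m\times m$ matrix, $m\geq1$. Repeated indices are summed, and the dot product is bilinear, also for complex vectors. We always assume symmetry, ellipticity and periodicity:
\begin{equation}\label{basic}
a_{ij}=a_{ji}^{T},\qquad
\mu|\xi|^2\leq A(y)\xi\cdot\xi\leq\mu^{-1}|\xi|^2,\qquad
A(y+z)=A(y)
\end{equation}
for $y\in\R^d$, $\xi\in\R^{m\times d}$ and $z\in\mathbb{Z}^d$, where $0<\mu\leq1$. In addition we impose either the H\"older condition
\begin{equation}\label{Hol}
|A(x)-A(y)|\leq\tau|x-y|^{\nu},\qquad \tau>0,\quad 0<\nu<1,
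\end{equation}
or the weaker VMO condition
\begin{equation}\label{VMO}
\sup_{Q}\frac{1}{|Q|}\int_{Q}|A-A_Q|\leq\omega(r),\qquad \lim_{r\to0}\omega(r)=0,
\end{equation}
where $Q$ runs over the balls of radius less than $r$ and $A_Q$ is the mean of $A$ on $Q$.

Let $P_k(x)=x_kI$, with $I$ the $m\times m$ identity matrix. The corrector $\chi_k$ is the periodic matrix-valued function of mean zero with $\cL_1(P_k+\chi_k)=0$ in $\R^d$. The homogenized operator is $\cL_0=-\dv(\widehat A\nabla)$, where
\[
\widehat a_{ik}=\int_{[0,1)^d}(a_{ik}+a_{ij}\pa_j\chi_k)\,dy.
\]
It is classical that $\widehat A$ satisfies \eqref{basic}, after decreasing $\mu$ if necessary. The Dirichlet correctors $\Phi_{\va,k}$ of Avellaneda and Lin \cite{AL} are the matrix-valued solutions of
\[
\cL_\va\Phi_{\va,k}=0\ \text{ in }\om,\qquad \Phi_{\va,k}=P_k\ \text{ on }\pa\om.
\]

Write $\lambda\in\C\setminus(0,\infty)$ as $\lambda=|\lambda|e^{\ii\theta}$ with $0<\theta<2\pi$, taking $\theta=\pi$ if $\lambda=0$. Put $c(\lambda,\theta)=1$ if $\pi/2\leq\theta\leq3\pi/2$, and $c(\lambda,\theta)=|\sin\theta|^{-1}$ otherwise. We set $R_0=\diam(\om)$ and
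\[
R(\lambda,\cL_\va)=(\cL_\va-\lambda I)^{-1},\qquad
K_\va(\lambda)=(\Phi_{\va,k}-P_k)\,\pa_kR(\lambda,\cL_0).
\]
Solutions take values in $\C^m$. The space $W_0^{1,p}(\om)$ is normed by $\|\nabla u\|_{L^p(\om)}$, and $W^{-1,p}(\om)$ is the dual of $W_0^{1,p'}(\om)$, where $p'=p/(p-1)$. The theorems below are numbered as in \cite{Wang}.

\begin{thm}[$L^2$ and $H_0^1$ convergence]\label{T1}
Let $A$ satisfy \eqref{basic} and \eqref{Hol}, and let $\om$ be a bounded $C^{1,1}$ domain. For $\va>0$ and $\lambda\in\C\setminus(0,\infty)$,
\begin{align*}
\|R(\lambda,\cL_\va)-R(\lambda,\cL_0)\|_{L^2(\om)\to L^2(\om)}&\leq C\va\,c^2(\lambda,\theta)(R_0^{-2}+|\lambda|)^{-1/2},\\
\|R(\lambda,\cL_\va)-R(\lambda,\cL_0)-K_\va(\lambda)\|_{L^2(\om)\to H_0^1(\om)}&\leq C\va\,c^2(\lambda,\theta),
\end{align*}
where $C$ depends only on $\mu,d,m,\tau,\nu$ and $\om$.
\end{thm}

For $\lambda=0$ the second estimate is due to Kenig, Lin and Shen \cite{KLS13,KLS14}, and Xu \cite{Xu} extended it to operators with lower order terms. Suslina \cite{Suslina} obtained $L^2$ and $H^1$ error estimates with explicit dependence on $\lambda$ for merely bounded coefficients, using a different corrector.

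For $0<\theta_0<\pi$, let
\[
\Sigma_{\theta_0}=\{|\lambda|e^{\ii\theta}:|\lambda|>0,\ \theta_0\leq\theta\leq2\pi-\theta_0\}.
\]
Every sector considered in \cite{Wang} lies in one of these.

\begin{thm}[$L^p$ and $W_0^{1,p}$ estimates]\label{T2}
Let $A$ satisfy \eqref{basic} and \eqref{VMO}, and let $\om$ be a bounded $C^1$ domain. Let $\va\geq0$, $1<p<\infty$ and $\lambda\in\Sigma_{\theta_0}\cup\{0\}$. For $F\in L^p(\om;\C^m)$ and $f\in L^p(\om;\C^{m\times d})$, the equation $(\cL_\va-\lambda I)u=F+\dv f$ has exactly one solution $u\in W_0^{1,p}(\om)$, and
\[
\|\nabla u\|_{L^p(\om)}+(R_0^{-2}+|\lambda|)^{1/2}\|u\|_{L^p(\om)}
\leq C\big\{(R_0^{-2}+|\lambda|)^{-1/2}\|F\|_{L^p(\om)}+\|f\|_{L^p(\om)}\big\}.
\]
Equivalently, with $W_0^{0,p}=W^{0,p}=L^p$,
\[
\|R(\lambda,\cL_\va)\|_{W^{-j,p}(\om)\to W_0^{l,p}(\om)}\leq C(R_0^{-2}+|\lambda|)^{(j+l-2)/2},\qquad j,l\in\{0,1\}.
\]
Here $C$ depends only on $\mu,d,m,\omega,p,\theta_0$ and $\om$.
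\end{thm}

In \cite{Wang} this is proved by redoing the local regularity theory for $\cL_\va-\lambda I$ and applying a real-variable argument. We use instead Agmon's method of adding a variable \cite{Agmon}, which is familiar in the theory of equations with VMO coefficients; see Krylov \cite{Krylov}. It applies here because the enlarged coefficients are again periodic. Thus Theorem \ref{T2} follows from the known global estimate without spectral parameter, in dimension $d+1$.

\begin{thm}[$L^p\to L^p$ convergence]\label{T3}
Let $A$ satisfy \eqref{basic} and \eqref{Hol}, and let $\om$ be a bounded $C^{1,1}$ domain. For $\va>0$, $1<p<\infty$ and $\lambda\in\Sigma_{\theta_0}\cup\{0\}$,
\[
\|R(\lambda,\cL_\va)-R(\lambda,\cL_0)\|_{L^p(\om)\to L^p(\om)}\leq C\va(R_0^{-2}+|\lambda|)^{-1/2},
\]
where $C$ depends only on $\mu,d,m,\tau,\nu,p,\theta_0$ and $\om$.
\end{thm}

\begin{thm}[$L^p\to W_0^{1,p}$ convergence]\label{T4}
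Under the hypotheses of Theorem \ref{T3}, and with the same dependence of $C$,
\[
\|R(\lambda,\cL_\va)-R(\lambda,\cL_0)-K_\va(\lambda)\|_{L^p(\om)\to W_0^{1,p}(\om)}\leq C\va.
\]
\end{thm}

Theorem \ref{T4} is stronger than its counterpart in \cite{Wang}, where $\om$ is $C^{2,1}$ and the bound has the additional factor $\{\ln(\va^{-1}R_0+2)\}^{4|1/2-1/p|}$. The same factor appears for $\lambda=0$ in \cite{KLS14}. Both papers reach the $L^p$ rates through asymptotic expansions of Green functions. In \cite{Wang} this requires constructing the Green functions of $\cL_\va-\lambda I$, separately for $d=2$ and $d\geq3$, and estimating them and their derivatives. That approach has recently been refined in \cite{Wang26} to treat heat kernels. For other $L^p$ approximations of resolvents, at a fixed spectral parameter, see Senik \cite{Senik}.

Our proof of the rates is closest to the $L^2$ argument of \cite[Theorem 2.4]{KLS13}, which \cite{Wang} adapts to prove Theorem \ref{T1}. We start from the same identity, due to \cite{KLS14}. Its boundary layer term is handled in \cite{KLS13} by a Caccioppoli-type inequality. We handle it by Hardy's inequality, which works for every $p$. Theorems \ref{T1}, \ref{T3} and \ref{T4} then become cases of a single estimate. We do not recover the pointwise bounds for Green functions in \cite{Wang}, which are of independent interest.

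The paper is arranged as follows. Section \ref{S2} contains the energy estimate and states the results that we quote. None of these involves $\lambda$, and all except Hardy's inequality are also used in \cite{Wang}, the first one there for symmetric coefficients. Theorem \ref{T2} is proved in Section \ref{S3}, and the other three theorems in Section \ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Norms and the energy estimate}

The dilation $x\mapsto x/R_0$ replaces $(\va,\lambda)$ by $(\va/R_0,R_0^2\lambda)$ and preserves all the estimates above. We therefore assume that $R_0=1$. Put
\[
s=|\lambda|^{1/2},\qquad \kappa=(1+|\lambda|)^{1/2},\qquad \gamma=\frac{\theta-\pi}{2},
\qquad\text{so that}\quad \lambda=-s^2e^{2\ii\gamma}.
\]
Since $\cos\gamma=\sin(\theta/2)$, we have
\begin{equation}\label{angle}
\cos\gamma\geq\frac{1}{2c(\lambda,\theta)},\qquad\text{and}\qquad
\cos\gamma\geq\sin(\theta_0/2)\ \text{ if }\lambda\in\Sigma_{\theta_0}\cup\{0\}.
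\end{equation}

We write $\|\cdot\|_p$ for the norm of $L^p(\om)$ and $\langle\cdot,\cdot\rangle$ for the bilinear duality pairing. On $W_0^{1,p}(\om)$ and $W^{-1,p}(\om)$ we use the equivalent norms
\[
\|u\|_{1,p,\lambda}=\|\nabla u\|_p+\kappa\|u\|_p,\qquad
\|G\|_{-1,p,\lambda}=\sup\{|\langle G,\varphi\rangle|:\|\varphi\|_{1,p',\lambda}\leq1\}.
\]
By H\"older's inequality,
\begin{equation}\label{dual}
\|F+\dv f\|_{-1,p,\lambda}\leq\kappa^{-1}\|F\|_p+\|f\|_p.
\end{equation}
For $\va\geq0$, let $M_p(\va,\lambda)$ be the norm of the inverse of
\begin{equation}\label{op}
\cL_\va-\lambda I:\ W_0^{1,p}(\om)\to W^{-1,p}(\om)
\end{equation}
with respect to these norms, with $M_p(\va,\lambda)=\infty$ if \eqref{op} is not bijective.

\begin{lem}[Energy estimate]\label{energy}
If $A$ satisfies \eqref{basic}, then $M_2(\va,\lambda)\leq C/\cos\gamma$ for all $\va\geq0$ and $\lambda\in\C\setminus(0,\infty)$, where $C$ depends only on $\mu$ and $d$.
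\end{lem}

\begin{proof}
Since $A$ is real and symmetric, $A\xi\cdot\bar\xi$ is real and at least $\mu|\xi|^2$ for complex $\xi$. The same holds for $\widehat A$. Hence, for $u\in H_0^1(\om)$,
\[
\operatorname{Re}\big\{e^{-\ii\gamma}\langle(\cL_\va-\lambda I)u,\bar u\rangle\big\}
=\cos\gamma\,\big\{\langle\cL_\va u,\bar u\rangle+s^2\|u\|_2^2\big\}
\geq C^{-1}\cos\gamma\,\|u\|_{1,2,\lambda}^2
\]
by Poincar\'e's inequality. The Lax--Milgram theorem gives the result.
\end{proof}

\subsection{Known estimates without spectral parameter}

The first result is the uniform $W^{1,p}$ estimate, which goes back to Avellaneda and Lin. For the form below, see \cite[Chapter 5]{ShenBook}, and also \cite[Theorem 1.1 and the comment after it]{Xu}. No symmetry is required.

\begin{thm}[$W^{1,p}$ estimate]\label{W1p}
Let $D\subset\R^n$, $n\geq2$, be a bounded $C^1$ domain and let $1<p<\infty$. Let $B$ be a real, $\mathbb Z^n$-periodic coefficient tensor for a system of $N$ equations, with VMO modulus $\omega_1$, such that $|B|\leq\mu_1^{-1}$ and $B\xi\cdot\xi\geq\mu_1|\xi|^2$ for all $\xi\in\R^{N\times n}$. For each $\va>0$, the operator $-\dv(B(\cdot/\va)\nabla)$ is an isomorphism from $W_0^{1,p}(D)$ onto $W^{-1,p}(D)$. The norm of its inverse is bounded in terms of $n,N,\mu_1,\omega_1,p$ and $D$ only.
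\end{thm}

The theorem also applies to complex $B$ with $\operatorname{Re}(B\xi\cdot\bar\xi)\geq\mu_1|\xi|^2$ for $\xi\in\C^{N\times n}$. Indeed, when $\C^N$ is identified with $\R^{2N}$, this is exactly the ellipticity condition for the resulting real system.

Next we record the standard bounds on correctors. Write $g^\va(x)=g(x/\va)$ and $\delta(x)=\dist(x,\pa\om)$, and set
\[
\Psi_k=\Phi_{\va,k}-P_k,\qquad h_k=\Psi_k-\va\chi_k^\va .
\]
Note that $\cL_\va h_k=0$ in $\om$ and $h_k=-\va\chi_k^\va$ on $\pa\om$.

\begin{lem}[{\cite[Remark 2.1 and Proposition 2.4]{KLS14}}]\label{correctors}
Let $A$ satisfy \eqref{basic} and \eqref{Hol}, and let $\om$ be a bounded $C^{1,1}$ domain. There are periodic $C^1$ matrix-valued functions $E_{jik}$ such that
\begin{equation}\label{flux}
\widehat a_{ik}-a_{ik}-a_{ij}\pa_j\chi_k=\pa_jE_{jik},\qquad E_{jik}=-E_{ijk},\qquad |E_{jik}|\leq C.
\end{equation}
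Moreover, $\Psi_k$ and $h_k$ are Lipschitz on $\overline\om$, and
\begin{equation}\label{layer}
|\Psi_k|\leq C\va,\qquad |\nabla h_k|\leq C\va/\delta\qquad\text{in }\om.
\end{equation}
The constant $C$ depends only on $\mu,d,m,\tau,\nu$ and $\om$.
\end{lem}

The bounds \eqref{layer} are immediate from \cite{AL}. The Agmon--Miranda maximum principle gives $|h_k|\leq C\va$, and the interior Lipschitz estimate in the ball of center $x$ and radius $\delta(x)$ gives the bound on $\nabla h_k(x)$.

Finally, we need two classical facts for a bounded $C^{1,1}$ domain and $1<p<\infty$. The first is $W^{2,p}$ regularity for constant coefficients (see \cite{ADN,DK}): if $v\in W_0^{1,p}(\om)$ and $\cL_0v\in L^p(\om)$, then $v\in W^{2,p}(\om)$ and
\begin{equation}\label{W2p}
\|\nabla^2v\|_p\leq C\|\cL_0v\|_p.
\end{equation}
The second is Hardy's inequality (see \cite{Necas}):
\begin{equation}\label{Hardy}
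\|\varphi/\delta\|_{p'}\leq C\|\nabla\varphi\|_{p'}\qquad\text{for }\varphi\in C_0^\infty(\om).
\end{equation}

\section{Uniform estimates of resolvents}\label{S3}

In this section we assume the hypotheses of Theorem \ref{T2}, and $C$ has the dependence stated there.

\subsection{Adding one variable}

We first fix a bounded $C^1$ domain $D\subset\R^{d+1}$ with
\[
\om\times(-1,1)\subset D\subset\om\times\R.
\]
To construct it, take $\rho\in C^1(\R^d)$ with $\om=\{\rho>0\}$ and $\nabla\rho\neq0$ on $\pa\om$. Such a function is obtained by gluing local defining functions with a partition of unity. Put
\[
D=\{(x,t):\rho(x)-(|t|-1)_+^2>0\}.
\]
The function defining $D$ is $C^1$ and has nonzero gradient on $\pa D$: its $t$-derivative is nonzero if $|t|>1$, while $x\in\pa\om$ if $|t|\leq1$. So $D$ has the required properties.

\begin{lem}\label{lift}
For $\zeta\in C_0^\infty(-1,1)$ and $G\in W^{-1,p}(\om)$,
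\[
\|\zeta(t)e^{\ii st}G\|_{W^{-1,p}(D)}\leq C_\zeta\|G\|_{-1,p,\lambda},
\]
where $C_\zeta$ depends only on $\zeta$, $p$ and $D$.
\end{lem}

\begin{proof}
Let $\psi\in C_0^\infty(D)$. Then $\langle\zeta e^{\ii st}G,\psi\rangle=\langle G,\varphi\rangle$, where
\[
\varphi(x)=\int_{-1}^1e^{\ii st}\zeta(t)\psi(x,t)\,dt\in C_0^\infty(\om).
\]
Differentiating in $x$, and integrating by parts in $t$, we get
\[
\nabla\varphi=\int_{-1}^1e^{\ii st}\zeta\,\nabla_x\psi\,dt,\qquad
(1+\ii s)\varphi=\int_{-1}^1e^{\ii st}(1-\pa_t)(\zeta\psi)\,dt.
\]
As $|1+\ii s|=\kappa$, H\"older's and Poincar\'e's inequalities give $\|\varphi\|_{1,p',\lambda}\leq C_\zeta\|\nabla_{x,t}\psi\|_{L^{p'}(D)}$.
\end{proof}

\begin{lem}\label{Agmon}
Let $\va>0$, $u\in W_0^{1,p}(\om)$ and $G=(\cL_\va-\lambda I)u$. Then
\begin{equation}\label{apriori}
\|u\|_{1,p,\lambda}\leq C\big\{\|G\|_{-1,p,\lambda}+\|u\|_p\big\}.
\end{equation}
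\end{lem}

\begin{proof}
Consider the operator
\[
\mathcal M_\va=e^{-\ii\gamma}\cL_\va-e^{\ii\gamma}\pa_t^2
\]
in $D$. It is of the form treated in Theorem \ref{W1p}, with the block diagonal coefficients
\[
B(y,y_{d+1})=\operatorname{diag}\big(e^{-\ii\gamma}A(y),\,e^{\ii\gamma}I\big).
\]
These are bounded and $\mathbb Z^{d+1}$-periodic. Their VMO modulus is at most $C\omega$, as one sees by enclosing a ball of $\R^{d+1}$ in a cylinder of comparable volume. For complex $\xi=(\xi',\xi_{d+1})$, \eqref{angle} gives
\[
\operatorname{Re}(B\xi\cdot\bar\xi)=\cos\gamma\,\big(A\xi'\cdot\overline{\xi'}+|\xi_{d+1}|^2\big)\geq\mu\sin(\theta_0/2)|\xi|^2.
\]
So Theorem \ref{W1p} applies to $\mathcal M_\va$ in $D$, with a constant independent of $\va$ and $\lambda$.

Fix $\eta\in C_0^\infty(-1,1)$ with $\eta=1$ on $[-\frac12,\frac12]$, and let
\[
U(x,t)=\eta(t)e^{\ii st}u(x)\in W_0^{1,p}(D).
\]
On $\om\times(-\frac12,\frac12)$ we have $|U|=|u|$, $|\nabla_xU|=|\nabla u|$ and $|\pa_tU|=s|u|$. Since $\kappa\leq1+s$,
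\[
\|u\|_{1,p,\lambda}\leq C\|U\|_{W^{1,p}(D)}\leq C\|\mathcal M_\va U\|_{W^{-1,p}(D)}.
\]
Because $\lambda=-s^2e^{2\ii\gamma}$,
\[
\mathcal M_\va U=e^{-\ii\gamma}\eta\,e^{\ii st}G-e^{\ii\gamma}(\eta''+2\ii s\eta')e^{\ii st}u.
\]
Lemma \ref{lift}, with $\zeta=\eta$, $\eta'$ and $\eta''$, now yields
\[
\|\mathcal M_\va U\|_{W^{-1,p}(D)}\leq C\big\{\|G\|_{-1,p,\lambda}+(1+s)\|u\|_{-1,p,\lambda}\big\}.
\]
By \eqref{dual}, $(1+s)\|u\|_{-1,p,\lambda}\leq(1+s)\kappa^{-1}\|u\|_p\leq2\|u\|_p$. This proves \eqref{apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

In view of \eqref{dual}, it suffices to show that
\begin{equation}\label{Mp}
M_p(\va,\lambda)\leq C.
\end{equation}
We may assume $\va>0$, since the case $\va=0$ is the case of the constant tensor $\widehat A$.

Let $p\geq2$, and let $u$ and $G$ be as in Lemma \ref{Agmon}. Lemma \ref{energy}, \eqref{angle} and H\"older's inequality give
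\[
\|u\|_2\leq C\|G\|_{-1,2,\lambda}\leq C\|G\|_{-1,p,\lambda}.
\]
The embedding $W_0^{1,p}(\om)\subset L^p(\om)$ is compact, so $\|u\|_p\leq\sigma\|\nabla u\|_p+C_\sigma\|u\|_2$ for every $\sigma>0$. Inserting this in \eqref{apriori} and taking $\sigma$ small, we obtain
\[
\|u\|_{1,p,\lambda}\leq C\|G\|_{-1,p,\lambda}.
\]
In particular, \eqref{op} is injective. It is a compact perturbation of $\cL_\va$, which is an isomorphism by Theorem \ref{W1p}. Hence it is bijective, and \eqref{Mp} holds.

The bilinear form $\langle(\cL_\va-\lambda I)u,\varphi\rangle$ is symmetric in $u$ and $\varphi$. Thus the operators \eqref{op} for $p$ and $p'$ are transposes of each other, and $M_p(\va,\lambda)=M_{p'}(\va,\lambda)$. This gives \eqref{Mp} for $1<p<2$. \qed

\section{Convergence estimates of resolvents}\label{S4}

In this section $A$ satisfies \eqref{basic} and \eqref{Hol}, $\om$ is $C^{1,1}$, $\va>0$, $1<p<\infty$ and $\lambda\in\C\setminus(0,\infty)$. The constant $C$ depends only on $\mu,d,m,\tau,\nu,p$ and $\om$.

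\subsection{The residual of the two-scale expansion}

\begin{lem}\label{residual}
Let $v\in W^{2,p}(\om)\cap W_0^{1,p}(\om)$ and $V=v+\Psi_k\pa_kv$. Then $V\in W_0^{1,p}(\om)$ and
\[
\|(\cL_\va-\lambda I)V-(\cL_0-\lambda I)v\|_{-1,p,\lambda}\leq C\va\big\{\|\nabla^2v\|_p+\kappa\|\nabla v\|_p\big\}.
\]
\end{lem}

\begin{proof}
We have $V\in W_0^{1,p}(\om)$ because $\Psi_k$ is Lipschitz and vanishes on $\pa\om$. From $\Psi_k=\va\chi_k^\va+h_k$ and \eqref{flux},
\[
a_{ij}^\va\pa_jV-\widehat a_{ik}\pa_kv
=-\va\,\pa_j(E_{jik}^\va)\,\pa_kv+a_{ij}^\va\Psi_k\,\pa_j\pa_kv+a_{ij}^\va(\pa_jh_k)\,\pa_kv.
\]
Take the dot product with $\pa_i\varphi$, where $\varphi\in C_0^\infty(\om)$, and integrate over $\om$. In the first term on the right, integrate by parts in $x_j$. The resulting term with $\pa_j\pa_i\varphi$ vanishes, since $E_{jik}$ is antisymmetric in $j,i$. In the third term, use $\pa_i(a_{ij}^\va\pa_jh_k)=0$ to move $\pa_i$ from $\varphi$ to $\pa_kv$. This is legitimate because $\nabla h_k$ is bounded and the products of components of $\pa_kv$ and $\varphi$ are compactly supported $W^{1,p}$ functions. We arrive at the identity of \cite[Proposition 2.2]{KLS14}:
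\[
\langle\cL_\va V-\cL_0v,\varphi\rangle
=\int_\om(\va E_{jik}^\va+a_{ij}^\va\Psi_k)\,\pa_j\pa_kv\cdot\pa_i\varphi
-\int_\om a_{ij}^\va(\pa_jh_k)\,\pa_i\pa_kv\cdot\varphi.
\]
By \eqref{flux}, \eqref{layer} and Hardy's inequality \eqref{Hardy},
\[
|\langle\cL_\va V-\cL_0v,\varphi\rangle|
\leq C\va\int_\om|\nabla^2v|\Big(|\nabla\varphi|+\frac{|\varphi|}{\delta}\Big)
\leq C\va\|\nabla^2v\|_p\|\nabla\varphi\|_{p'}.
\]
Thus $\|\cL_\va V-\cL_0v\|_{-1,p,\lambda}\leq C\va\|\nabla^2v\|_p$. Finally, \eqref{dual}, \eqref{layer} and $|\lambda|\leq\kappa^2$ give
\[
\|\lambda(V-v)\|_{-1,p,\lambda}\leq\kappa\|\Psi_k\pa_kv\|_p\leq C\va\kappa\|\nabla v\|_p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{T1}, \ref{T3} and \ref{T4}}

Suppose that $M_p(\va,\lambda)\leq M$ and $M_p(0,\lambda)\leq M$, where $1\leq M<\infty$. For $F\in L^p(\om)$, put
\[
u_\va=R(\lambda,\cL_\va)F,\qquad u_0=R(\lambda,\cL_0)F,\qquad
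w=u_\va-u_0-\Psi_k\pa_ku_0 .
\]
Note that $\Psi_k\pa_ku_0=K_\va(\lambda)F$. We claim that
\begin{equation}\label{master}
\|\nabla w\|_p+\kappa\|w\|_p+\kappa\|u_\va-u_0\|_p\leq CM^2\va\|F\|_p.
\end{equation}

By \eqref{dual}, $\kappa\|\nabla u_0\|_p+\kappa^2\|u_0\|_p\leq M\|F\|_p$. Since $\cL_0u_0=F+\lambda u_0$, it follows from \eqref{W2p} that $u_0\in W^{2,p}(\om)$ and
\begin{equation}\label{u0}
\|\nabla^2u_0\|_p+\kappa\|\nabla u_0\|_p\leq CM\|F\|_p.
\end{equation}
Apply Lemma \ref{residual} with $v=u_0$. Then $w=u_\va-V\in W_0^{1,p}(\om)$ and
\[
(\cL_\va-\lambda I)w=(\cL_0-\lambda I)u_0-(\cL_\va-\lambda I)V.
\]
The lemma and \eqref{u0} therefore give
\[
\|w\|_{1,p,\lambda}\leq M\|(\cL_\va-\lambda I)w\|_{-1,p,\lambda}\leq CM^2\va\|F\|_p.
\]
Also, $\kappa\|u_\va-u_0\|_p\leq\kappa\|w\|_p+C\va\kappa\|\nabla u_0\|_p$ by \eqref{layer}. Using \eqref{u0} once more, we obtain \eqref{master}.

For $p=2$, Lemma \ref{energy} and \eqref{angle} allow us to take $M=Cc(\lambda,\theta)$ in \eqref{master}, which proves Theorem \ref{T1}. For $1<p<\infty$ and $\lambda\in\Sigma_{\theta_0}\cup\{0\}$, the bound \eqref{Mp} applies, because \eqref{Hol} implies \eqref{VMO}. We may then take $M$ depending only on $\mu,d,m,\tau,\nu,p,\theta_0$ and $\om$, and \eqref{master} proves Theorems \ref{T3} and \ref{T4}. \qed

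\end{document}
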